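# Polynomial Precoding of Data and Artificial Noise Is Optimal in Secure Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much secrecy a multi-cell massive MIMO downlink can provide for a given precoding complexity. Zhu, Schober, and Bhargava optimized two fixed families of matrix polynomials, one for data and one for artificial noise (AN). We optimize over all precoders, including nonlinear, adaptive, and randomized ones, that use the channel estimate through $t$ rounds of matrix-vector products. Pilot contamination and unequal path-losses are allowed. In the large-system limit, we obtain the minimum mean-square error (MSE) and the minimum AN leakage from one scalar recursion, and we attain both with the same number of products as the earlier designs. Our main result concerns the ergodic secrecy rate itself. For every $t$, multivariate polynomial precoders of degree $t$ attain the entire region of achievable rates. As $t\to\infty$, they attain the region of precoders with unlimited complexity. For a single cell, we also find the exact number of eavesdropper antennas that can be tolerated.

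## I. Introduction

A base station (BS) that does not know the channel of an eavesdropper can protect its mobile terminals (MTs) by transmitting AN [2]. The usual designs, regularized channel inversion for data and null-space projection for AN, require large matrix inverses. Zhu, Schober, and Bhargava [1] therefore proposed polynomial (POLY) precoders. Their Theorems 1 and 2 give the coefficients that minimize the MSE and the AN leakage within two prescribed families. This leaves open whether another algorithm of equal cost does better, and which design is best for the secrecy rate.

Polynomial expansions were first studied for multiuser detection [3], [4]. They were adapted to precoding in [5], [6] and given user-dependent coefficients in [7]. These works optimize within a fixed family and do not consider secrecy. The benefit of AN outside the null space was shown for one user in [8], and a numerical joint design of data and AN precoders was given in [9].

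Converses for general algorithms are known for other problems. Approximate message passing (AMP) is optimal among first-order methods for estimation [10], [11]. Adaptive matrix-vector algorithms can be simulated by block Krylov methods [12], which yields lower bounds for linear systems [13], [14]. Our Lemma 1 adapts this simulation idea. The recursion in our Theorem 1 is the downlink counterpart of linear AMP, and for equal path-losses it reduces to the continued fraction of [4]. AMP has also been used for precoding [15]. To our knowledge, no earlier work identifies the optimal secrecy rate of the system in [1], with or without a complexity constraint.

Our contributions are as follows.

- We extend both theorems of [1] from a fixed polynomial family to all algorithms of the same depth, with explicit optimal values (Theorems 1 and 2).
- We derive the exact secrecy rate of POLY precoders, without the orthogonality of data and AN assumed in [1] (Proposition 1).
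- We prove that POLY precoders are optimal for the secrecy rate at every depth, finite or infinite (Theorem 3).
- We reduce the optimum to scalar integrals for the symmetric path-loss model, and obtain the exact single-cell secrecy threshold (Corollaries 1 and 2).

Section II gives the model. Sections III and IV treat data and AN precoding, and Section V treats the secrecy rate. Section VI contains examples and Section VII concludes. All proofs are in the Appendix.

*Notation:* $\|\cdot\|$ is the Euclidean or operator norm, $\succeq$ is the semidefinite order, and logarithms have base two. We write $\tau(Y)=\lim N^{-1}\mathrm{tr}\,Y$ and $\|Y\|_2^2=\tau(Y^HY)$. "W.h.p." means with probability tending to one.

## II. System Model and Preliminaries

### A. System Model

Each of $M$ cells contains a BS with $N$ antennas, $K$ single-antenna MTs, and a passive eavesdropper with $N_E$ antennas. Fading is independent Rayleigh. We let $N\to\infty$ with $K/N\to\beta$ and $N_E/N\to\alpha>0$.

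The MT indices are divided into $C$ classes of sizes $K_c$, with $K_c/N\to\beta_c>0$. The path-loss from BS $m$ to a class-$c$ MT in cell $n$ is $d^c_{mn}>0$. The number $C$ is fixed but arbitrary. Different classes may have equal path-losses, so group-wise power control is included.

The path-loss from BS $m$ to the eavesdropper in cell $n$ is $b_{mn}>0$, and its noise variance is $\sigma^2\ge0$. In the noiseless case we assume $\alpha<M$.

### B. Channel Estimation and Pilot Contamination

As in [1], all cells reuse $K$ orthogonal pilots of energy $E_p$. After normalization, the channel knowledge of BS $m$ is a matrix $Z_m\in\mathbb C^{K\times N}$ with independent $\mathcal{CN}(0,1/N)$ entries. If BS $m$ transmits $x_m/\sqrt N$, then MT $k$ of class $c$ and the eavesdropper in cell $n$ receive

$$y_{nk}=\sum_m\Big(\sqrt{\theta^c_{mn}}\,[Z_mx_m]_k+e_{mnk}x_m\Big)+\mathsf n_{nk},\qquad y_E=\sum_mG_mx_m+\mathsf n_E .$$

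Here $\theta^c_{mn}=E_p(d^c_{mn})^2/(1+E_p\sum_ld^c_{ml})$ and $\mathsf n_{nk}\sim\mathcal{CN}(0,1)$. The estimation error $e_{mnk}$ has entries of variance $(d^c_{mn}-\theta^c_{mn})/N$, and $G_m$ has entries of variance $b_{mn}/N$. Both are independent of the $Z_m$. We omit cell indices when possible.

### C. Precoders and Ergodic Secrecy Rate

A *precoder* is a sequence in $N$ of measurable maps $x=x(Z,s,\xi)$ with $\mathbb E\|x\|^4=O(N^2)$. Here $s\sim\mathcal{CN}(0,I_K)$ is the data and $\xi$ is private randomness, both independent across BSs. A precoder is *admissible* if $\mathbb E[x|Z]=0$ and $\limsup\mathbb E\|x\|^2/N\le P_T$.

A precoder has *depth $t$* if it accesses $Z$ only in $t$ successive rounds, each consisting of $o(N)$ products of $Z$ or $Z^H$ with vectors. These vectors and the output may depend arbitrarily on $s$, $\xi$, and all earlier results. Depth $\infty$ means that there is no restriction. The data and AN precoders of orders $\mathcal I$ and $\mathcal J$ in [1] have depths $2\mathcal I+1$ and $2\mathcal J+2$.

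Each class uses a deterministic receiver gain $\varsigma_{nc}$, which is part of the design. The ergodic secrecy rate is

$$R^{\rm sec}_{nk}=[R_{nk}-C^{\rm eve}_{nk}]^+,\qquad R_{nk}=-\log\mathbb E|\varsigma_{nc}y_{nk}-s_{nk}|^2, \tag{1}$$

where $C^{\rm eve}_{nk}=I(s_{nk};y_E\mid\text{all channels and all other data symbols})$. For linear precoders with Gaussian AN that treat the MTs of a class alike, and for the best gains, this is the rate in [1, (4)–(6)].

### D. Multivariate POLY Precoders

Let $Z_c$ and $s_c$ be the class-$c$ rows of $Z$ and $s$. Put $W_c=Z_c^HZ_c$, $\mathcal H_c=\mathbb C^{K_c}$, $\mathcal H_0=\mathbb C^N$, $K_0=N$, and $\beta_0=1$.

A *word* is a composable product of matrices $Z_c:\mathcal H_0\to\mathcal H_c$ and their adjoints. A *polynomial* is a linear combination of words with coefficients independent of $N$. Let $\mathcal P_t(c)$ be the space of polynomials of degree at most $t$ that map $\mathcal H_c$ to $\mathcal H_0$.

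A *POLY precoder of degree $t$* has the form

$$x=\sum_{c=1}^CF_cs_c+\sum_iA_iz_i,\qquad F_c\in\mathcal P_t(c),\quad A_i\in\mathcal P_t(c_i),$$

with finitely many independent standard Gaussian vectors $z_i$. It has depth $t$ and needs a bounded number of products per round. We write $F=[F_1,\dots,F_C]$ and $Q=\sum_iA_iA_i^H$. We call it *proper* if $Q\succeq\epsilon I$ for some $\epsilon>0$ and all $Z$.

**Lemma 1.** *Let $x$ have depth $t<\infty$. Every subsequence of $N$ has a further subsequence, and an associated POLY precoder $(F,Q)$ of degree $t$, such that for all polynomials $Y$ of matching dimensions*

$$\tfrac1N\mathbb E[x^HYx]\to\tau\big(Y(FF^H+Q)\big),\qquad \tfrac1N\mathbb E[x^HYs_c]\to\tau(F_c^HY).$$

*Proof:* See Appendix A.

## III. Optimal Data Precoding

Let $\theta_c=\theta^c_{nn}$, and let $\Theta$ be the $K\times K$ diagonal matrix of these values. For a parameter $\kappa$, define

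$$\omega_1=\kappa+\sum_c\beta_c\theta_c,\qquad \omega_{j+1}=\kappa+\sum_c\frac{\beta_c\theta_c\,\omega_j}{\theta_c+\omega_j}. \tag{2}$$

Put $\Delta_j=\Theta(\Theta+\omega_jI)^{-1}$ and $\delta_j=\sum_c\beta_c\theta_c/(\theta_c+\omega_j)$. Given $(r_1,x_1)$, the *$h$-stage recursion* computes

$$r_{l+1}=-\Delta_{h-l}(Zx_l-r_l),\qquad x_{l+1}=Z^Hr_{l+1}+\delta_{h-l}\,x_l,\qquad 1\le l<h, \tag{3}$$

and outputs $x_1+\dots+x_h$.

Following [1, Theorem 1], the data signal has power at most $\phi P_T$. AN leakage, estimation error, inter-cell interference, and noise form a given disturbance of average power $\sigma_0^2>0$. Thus

$${\rm mse}=K^{-1}\mathbb E\|\varsigma\Theta^{1/2}Zx-s\|^2+|\varsigma|^2\sigma_0^2 .$$

**Theorem 1.** *Let $t\ge1$, $h=\lceil t/2\rceil$, and $\kappa=\beta\sigma_0^2/(\phi P_T)$. The minimum of $\liminf{\rm mse}$ over all gains $\varsigma$ and all precoders of depth $t$ and power at most $\phi P_T$ is*

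$$\sum_c\frac{\beta_c}{\beta}\,\frac{\omega_h}{\theta_c+\omega_h}. \tag{4}$$

*It is attained, after power normalization, by (3) with $r_1=\Delta_h\Theta^{-1/2}s$ and $x_1=Z^Hr_1$. This takes $2h-1$ products.*

*Proof:* See Appendix B.

For $h=\mathcal I+1$, the number of products equals that of the data precoder in [1]. No moment matrix has to be inverted.

## IV. Optimal AN Precoding

For AN of power $(1-\phi)P_T$, the average leakage to the MTs of the cell is

$$P_{\rm AN}=K^{-1}\mathbb E\|\Theta^{1/2}Zx\|^2+(1-\phi)P_T\sum_c\frac{\beta_c}{\beta}(d^c_{nn}-\theta_c)+o(1).$$

The second term is caused by estimation errors and does not depend on the precoder. Let $\lambda_h$ be the smallest positive $\lambda$ for which (2), with $\kappa=-\lambda$, gives $\omega_h=0$.

**Theorem 2.** *Let $h=\lfloor t/2\rfloor+1$. Over all precoders of depth $t$ with $\mathbb E\|x\|^2/N\to(1-\phi)P_T>0$,*

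$$\min\ \liminf_{N\to\infty}\frac{\mathbb E\|\Theta^{1/2}Zx\|^2}{\mathbb E\|x\|^2}=\lambda_h .$$

*The minimum is attained, after power normalization, by (3) with $\kappa=-\lambda_h$, $r_1=0$, and $x_1\sim\mathcal{CN}(0,I_N)$. This takes $2h-2$ products. If $\beta<1$, then*

$$(1-\beta)^2\beta^h\min_c\theta_c\ \le\ \lambda_h\ \le\ \beta^{h-1}\sum_c\beta_c\theta_c . \tag{5}$$

*Proof:* See Appendix B.

Thus the avoidable leakage decays like $\beta^{t/2}$, and no algorithm makes it decay faster.

*Remark 1:* The AN precoder in [1] is $A=r(\hat H^H\hat H/N)$, where $\hat H$ is the channel estimate and $r$ is a polynomial with $r(0)=1$. Its power is $N-K$ plus the sum of $r^2$ over the $K$ nonzero eigenvalues. Hence the constraint $\mathrm{tr}(A^HA)/K\to1/\beta-1$ imposed there can be met only after rescaling. Theorem 2 covers all such rescaled designs.

## V. Optimal Ergodic Secrecy Rate

### A. Secrecy Rate of POLY Precoders

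Let BS $m$ use a proper POLY precoder $(F_m,Q_m)$, and define

$$P_m=\tau(F_mF_m^H+Q_m),\quad V_{mc}=\frac{\tau\big(W_{mc}(F_mF_m^H+Q_m)\big)}{\beta_c},\quad u_{nc}=\frac{\tau(Z_{nc}F_{nc})}{\beta_c},$$

$$T_{nc}=1+\sum_m\big[\theta^c_{mn}V_{mc}+(d^c_{mn}-\theta^c_{mn})P_m\big].$$

Let $\eta_n>0$ be the unique solution of

$$\alpha=\sigma^2\eta_n+\sum_m\tau\big(I-(I+\eta_nb_{mn}Q_m)^{-1}\big), \tag{6}$$

and put

$$S_{nc}=\frac{\eta_nb_{nn}}{\beta_c}\,\tau\big(F_{nc}^H(I+\eta_nb_{nn}Q_n)^{-1}F_{nc}\big).$$

**Proposition 1.** *With the best receiver gains, the secrecy rate of every class-$c$ MT in cell $n$ converges to*

$$\bar R_{nc}=\Big[\log\frac{T_{nc}}{T_{nc}-\theta^c_{nn}|u_{nc}|^2}-\log(1+S_{nc})\Big]^+. \tag{7}$$

*Proof:* See Appendix C.

### B. Optimality among All Precoders

Call a nonnegative tuple $(R^0_{nc})$ *achievable at depth $t$* if there are admissible precoders of depth $t$ and receiver gains such that

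$$\liminf_{N\to\infty}\ \min_{k\text{ in class }c}R^{\rm sec}_{nk}\ge R^0_{nc}\qquad\text{for all }n,c.$$

Let $\mathcal R_t$ be the closure of the set of these tuples.

**Theorem 3.** *For every finite $t\ge1$, the region $\mathcal R_t$ is the closure of the set of tuples with $0\le R^0_{nc}\le\bar R_{nc}$, taken over proper POLY precoders of degree $t$ with all $P_m\le P_T$. The same holds for $t=\infty$ with POLY precoders of any finite degree. In particular,*

$$\mathcal R_\infty=\overline{\textstyle\bigcup_{t<\infty}\mathcal R_t}.$$

*Proof:* See Appendix D.

Nonlinear processing, adaptive step sizes, non-Gaussian AN, and random power allocation therefore give no asymptotic gain. The proof gives the eavesdropper the linear receiver matched to a suitable POLY precoder, and shows that this receiver works at least as well against the actual precoder.

### C. Symmetric Path-Loss Model

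In the model of [1, Section V], $C=1$, and $d_{mn}=b_{mn}$ equals $1$ for $m=n$ and $\rho$ otherwise. Put

$$a_1=1+(M-1)\rho,\qquad a_2=1+(M-1)\rho^2,\qquad \theta=\frac{E_p}{1+a_1E_p}.$$

Let $\mu$ be the Marchenko–Pastur limit of the eigenvalue distribution of $Z^HZ$, including its atom at zero. For functions $g$ and $q$ of $\lambda\ge 0$, define

$$P=\int(\lambda g^2+q)\,d\mu,\qquad u=\frac1\beta\int\lambda g\,d\mu,\qquad S=\frac\eta\beta\int\frac{\lambda g^2}{1+\eta q}\,d\mu,$$

$$T=1+(a_1-a_2\theta)P+\frac{a_2\theta}\beta\int\lambda(\lambda g^2+q)\,d\mu,$$

where $\eta$ solves

$$\alpha=\sigma^2\eta+\int\Big(\frac{\eta q}{1+\eta q}+\frac{(M-1)\rho\eta q}{1+\rho\eta q}\Big)d\mu .$$

**Corollary 1.** *If all BSs use the same precoder, the supremum of the secrecy rates achievable at depth $t$ is*

$$\sup_{g,q}\Big[\log\frac T{(T-\theta u^2)(1+S)}\Big]^+ .$$

*The supremum is over real polynomials with $\deg g\le(t-1)/2$, $\deg q\le t$, $q>0$ on $[0,\infty)$, and $P\le P_T$. For finite $t$, each such pair can be implemented with $t$ products in total, for data and AN together.*

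*Proof:* See Appendix E.

### D. Condition for a Non-Zero Secrecy Rate

**Corollary 2.** *Let $M=1$, $\sigma=0$, and $1\le t\le\infty$, and write $d_c=d^c_{11}$. Class $c$ can achieve a positive secrecy rate if and only if*

$$\alpha<\frac{\theta_cP_T}{1+d_cP_T}. \tag{8}$$

*Proof:* See Appendix E.

## VI. Performance Evaluation

The following values are computed from the formulas above.

*Data precoding.* Take perfect channel estimates, $\beta_1=\beta_2=1/4$, $(\theta_1,\theta_2)=(1,1/9)$, and $\kappa=0.01$. The precoder of [1] makes $ZF$ unitarily invariant. By the Cauchy–Schwarz inequality, its MSE is at least $1-(\text{mean }\sqrt{\theta_c})^2/(\text{mean }\theta_c)=0.2$ for every order. The optimum (4) is $0.47$, $0.26$, and $0.16$ for one, three, and five products.

*Eavesdropper antennas.* For $M=1$ and unit path-loss, the best thresholds in [1, Section V-C] are

$$\frac{\theta}{1-\theta+\theta/(1-\beta)+1/P_T}\qquad\text{and}\qquad\frac\theta{1+\theta+1/P_T}$$

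for null-space and random AN, respectively. The exact threshold $\theta/(1+1/P_T)$ exceeds both. For $\theta\to1$, $\beta=1/2$, and $P_T=10$, both earlier values are $0.476$, whereas (8) gives $0.909$. The proof shows that matched filtering with white AN reaches this threshold. The AN along the data beam, which the bound in [1] neglects, also impairs the eavesdropper.

## VII. Conclusion

We determined the minimum MSE, the minimum AN leakage, and the secrecy rate region at every precoding depth. Polynomial precoders attain all three, and they exhaust the secrecy rate region of unrestricted precoders.

Optimality refers to the rate (1), which assumes Gaussian data and symbol-wise precoding. We make no claim about the wiretap capacity. For $C>1$, Theorem 3 is a variational formula, and its precoders may need several products per round. The best secrecy rate with exactly one product per round remains open in that case.

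## Appendix

We use three standard facts about complex Gaussian matrices whose dimensions are proportional to $N$.

**(F1)** [16], [17] Normalized traces of polynomials in independent such matrices converge to constants, in probability and in mean. The norms of these polynomials are bounded w.h.p. and have bounded moments. If $\hat G$ is $N_E\times MN$ with entries of variance $1/N$ and $\alpha<M$, then $\hat G\hat G^H$ is bounded below by a positive constant w.h.p.

**(F2)** Let $\|Y\|\le1$ be an $n\times n$ matrix, $V$ a Haar isometry, and $U$ a fixed isometry, both with $o(n)$ columns. Then $\|V^HYV-(\mathrm{tr}\,Y/n)I\|$ and $\|V^HYU\|$ tend to zero in probability, uniformly in $Y$ and $U$. This follows from concentration on the sphere and a net argument [17].

**(F3)** [18] Let $\hat G$ be as above, let $\Gamma\succeq0$ and $f$ be deterministic with bounded norms, and let $\sigma>0$. Then, in probability,

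$$f^H\big[\sigma^2(\Gamma^{1/2}\hat G^H\hat G\Gamma^{1/2}+\sigma^2I)^{-1}-(I+\eta_N\Gamma)^{-1}\big]f\to0,$$

where $\eta_N>0$ solves $N_E/N=\sigma^2\eta_N+N^{-1}\mathrm{tr}\{I-(I+\eta_N\Gamma)^{-1}\}$.

### A. Proof of Lemma 1

*Step 1: An orthonormal basis.* Fix $c_0\in\{0,\dots,C\}$ and consider the following tree, whose root has type $c_0$.

- A node of type $0$ has one child of each type $c\ge1$, joined by an edge of weight $\sqrt{\beta_c}$.
- A node of type $c\ge1$ has one child of type $0$, joined by an edge of weight $1$.

Define polynomials $e_\nu$ with domain $\mathcal H_{c_0}$ recursively, starting from $e_{\rm root}=I$. For $\nu$ of type $0$, we require $Z_ce_\nu$ to be the weighted sum of $e_{\nu'}$ over the type-$c$ neighbors $\nu'$ of $\nu$. For $\nu$ of type $c$, we require $Z_c^He_\nu$ to be the weighted sum over all neighbors. By triangularity, the nodes of depth at most $t$ span the polynomials of degree at most $t$.

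We claim that the $e_\nu$ are orthonormal for the inner product $\tau(p^Hp')/\beta_{c_0}$. By (F2), it suffices to apply them to an independent uniform unit vector and show that the resulting vectors are asymptotically orthonormal. Perform the products in breadth-first order, and assume the claim for the vectors already created.

Condition on the previous products. Up to $o(1)$, the vector $Z_ce_\nu$ then has two parts. The first is its projection onto the type-$c$ vectors $e_{\nu'}$ already multiplied. Its coefficients are $(Z_c^He_{\nu'})^He_\nu$, so only the parent of $\nu$ contributes, with the stated weight. The second is a fresh Gaussian vector in the orthogonal complement, with variance $1/N$ per coordinate. Its norm tends to $\sqrt{\beta_c}$, and it is asymptotically orthogonal to all earlier vectors. The same argument applies to $Z_c^H$, where the fresh part has norm tending to $1$. This proves the claim. In particular, $\|\cdot\|_2$ is a norm on $\mathcal P_t(c)$.

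*Step 2: Seeds.* Let $\mathcal Z$ be the Hermitian operator on $\bigoplus_{c\ge0}\mathcal H_c$ with off-diagonal blocks $Z_c$ and $Z_c^H$. Call a subspace *graded* if it is the sum of its intersections with the $\mathcal H_c$.

Put $\mathcal D_0=\{0\}$ and $\mathcal S_0=\mathrm{span}(s_1,\dots,s_C)$. For $1\le j\le t+1$, let $\mathcal D_j$ be the smallest graded subspace containing $\mathcal S_{j-1}$ and the vectors multiplied in round $j$. For $j=t+1$, use the output $x$ in place of these vectors. Let $\mathcal S_j$ be the smallest graded subspace containing $\mathcal D_j$ and $\mathcal Z\mathcal D_j$. All these spaces have dimension $o(N)$.

Let $\mathcal F_j$ be generated by $s$, $\xi$, and the restriction of $\mathcal Z$ to $\mathcal D_j$. It determines all results of the first $j$ rounds, and hence $\mathcal D_{j+1}$.

Choose an $\mathcal F_{j-1}$-measurable orthogonal basis of $\mathcal D_j\ominus\mathcal S_{j-1}$, each of whose vectors lies in some $\mathcal H_c$ and has squared norm $K_c$. These vectors, for all $j$, and the $s_c$ are the *seeds*. By induction, $\mathcal D_j$ lies in the span of words of length at most $j-1$ applied to seeds. Thus

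$$x=\sum_wp_w\,w,$$

where $w$ ranges over the seeds and $p_w\in\mathcal P_t(\text{type of }w)$ has random coefficients.

Given $\mathcal F_{j-1}$, the operator $\mathcal Z$ is Gaussian, conditioned on its action on $\mathcal D_{j-1}$. This law is invariant under conjugation by any unitary that preserves each $\mathcal H_c$ and fixes $\mathcal S_{j-1}$ pointwise. Earlier seeds lie in $\mathcal S_{j-1}$. Consequently, the matrix elements of a polynomial $Y$ between round-$j$ seeds and seeds of rounds up to $j$ have the same law as if the round-$j$ seeds were Haar distributed in $\mathcal H_c\ominus\mathcal S_{j-1}$, independently of $Z$.

Now (F1) and (F2) show that the matrix $[N^{-1}w^HYw']$, indexed by seeds of the appropriate types, is $\tau(Y)I+o(1)$ if $Y$ preserves the type and $o(1)$ otherwise. The errors are in operator norm and in probability.

*Step 3: Averaging.* Put $\mathcal N=\sum_w\|p_w\|_2^2$. There are finitely many words of length at most $t$. Steps 1 and 2 therefore give, for each fixed $Y$,

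$$\Big|\frac{x^HYx}N-\sum_w\tau(p_w^HYp_w)\Big|\le\epsilon_N\mathcal N,\qquad\Big|\frac{x^HYs_c}N-\tau(p_{s_c}^HY)\Big|\le\epsilon_N\sqrt{\mathcal N}, \tag{9}$$

with $\epsilon_N\to0$ in probability. Here $\tau$ treats the coefficients as constants. Taking $Y=I$ shows that the event $\mathcal E=\{\mathcal N\le2\|x\|^2/N\}$ holds w.h.p.

Pass to a subsequence along which the following coefficientwise limits exist:

$$F_c=\lim\mathbb E[1_{\mathcal E}\,p_{s_c}],\qquad Q=\lim\mathbb E\Big[1_{\mathcal E}\sum_wp_wp_w^H\Big]-\sum_cF_cF_c^H .$$

The coefficient matrix of $Q$, indexed by pairs of words, is a limit of sums of covariance and second-moment matrices. It is therefore positive semidefinite. Factoring it gives $Q=\sum_iA_iA_i^H$ with finitely many $A_i\in\mathcal P_t(c_i)$.

Finally, take expectations in (9). Events of vanishing probability contribute $o(1)$, by $\mathbb E\|x\|^4=O(N^2)$, (F1), and Hölder's inequality. ∎

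### B. Proof of Theorems 1 and 2

On the trees of Appendix A, consider the quadratic form

$$\mathcal B(x)=\sum_c\theta_c\|Z_cx\|^2+\kappa\|x\|^2,$$

where $x$ is supported on nodes of type $0$. Take a subtree with a type-$0$ root and $j$ generations of type-$0$ nodes. If the root has coefficient $a$, the minimum contribution of this subtree is $\omega_j|a|^2$, provided $\omega_1,\dots,\omega_{j-1}>0$.

This is clear for $j=1$. The induction step is

$$\min_{a'}\ \theta_c|\sqrt{\beta_c}\,a+a'|^2+\omega_j|a'|^2=\frac{\beta_c\theta_c\omega_j}{\theta_c+\omega_j}|a|^2,\qquad a'=-\frac{\theta_c\sqrt{\beta_c}}{\theta_c+\omega_j}\,a, \tag{10}$$

where $a'$ is the coefficient of the grandchild below the type-$c$ child.

The recursion (3) generates exactly these minimizers. Indeed, suppose $x_l$ is supported on generation $l$, and $r_l$ carries the same coefficients on the parent nodes. Then $Zx_l-r_l$ carries $\sqrt{\beta_c}\,a$ on the children, and $r_{l+1}$ carries $a'$ there. The vector $Z^Hr_{l+1}$ carries $a'$ on generation $l+1$ and equals $-\delta_{h-l}x_l$ on generation $l$. The last term of (3) cancels this part.

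*Theorem 1.* We may assume that $\varsigma$ is bounded. With $x'=\varsigma x$, the power constraint gives

$${\rm mse}\ge K^{-1}\mathbb E\big[\|\Theta^{1/2}Zx'-s\|^2+\kappa\|x'\|^2\big]-o(1),$$

with equality at full power. By Lemma 1, it suffices to minimize the right side over POLY precoders of degree $t$. The term $Q$ only increases it.

The problem now separates over the classes, with weights $\beta_c/\beta$. Each $F_c$ is a vector on the tree with a type-$c$ root and $h$ generations of type-$0$ nodes. By (10), its minimum cost is

$$\min_a\ |\sqrt{\theta_c}\,a-1|^2+\omega_h|a|^2=\frac{\omega_h}{\theta_c+\omega_h},$$

attained at $a=\sqrt{\theta_c}/(\theta_c+\omega_h)$. This proves (4) and gives the stated initialization.

*Theorem 2.* Regard $\omega_j$ as a function of $\lambda=-\kappa$. Clearly $\lambda_1=\sum_c\beta_c\theta_c$. Inductively, $\omega_{j+1}$ is continuous and strictly decreasing on $[0,\lambda_j]$, positive at $0$, and equal to $-\lambda_j$ at $\lambda_j$. Hence $\lambda_1>\lambda_2>\dots>0$.

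At $\kappa=-\lambda_h$, (10) shows that $\mathcal B$ is nonnegative on $h$ generations below and including a type-$0$ root. It vanishes on the output of (3). For a type-$c$ root there are at most $h$ generations, and the root contributes one more nonnegative term. Hence $\mathcal B\ge0$ on every $\mathcal P_t(c)$, and Lemma 1 proves the first claim.

For the upper bound in (5), note that $0=\omega_h(\lambda_h)\le\omega_h(0)-\lambda_h$ and $\omega_{j+1}(0)\le\beta\omega_j(0)$.

For the lower bound, let $x_l$ be the part of $x$ in generation $l$, and let $y_l$ be the part of $Zx$ on its children. The tree relations and the Cauchy–Schwarz inequality give

$$\|x_l\|\le\beta^{-1/2}(\|y_l\|+\|x_{l+1}\|),\qquad x_{h+1}=0.$$

Iterating yields $\|x_l\|^2\le\beta^{-(h-l+1)}\|Zx\|^2/(1-\beta)$. Summing over $l$ gives $\|x\|^2\le\beta^{-h}\|Zx\|^2/(1-\beta)^2$, which proves (5). ∎

### C. Proof of Proposition 1

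By independence of the BSs and symmetry within a class,

$$\mathbb E[y_{nk}s_{nk}^*]\to\sqrt{\theta^c_{nn}}\,u_{nc},\qquad\mathbb E|y_{nk}|^2\to T_{nc}.$$

Optimizing the gain gives the first term of (7).

For the eavesdropper, put

$$X=\sum_mG_mQ_mG_m^H+\sigma^2I,\qquad\Xi_{ml}=G_m^HX^{-1}G_l .$$

Then $C^{\rm eve}_{nk}=\mathbb E\log(1+S_k)$ with $S_k=f_k^H\Xi_{nn}f_k$, where $f_k$ is column $k$ of $F_n$. Since $X\succeq G_mQ_mG_m^H$ and $Q_m\succeq\epsilon I$,

$$\Xi_{mm}\preceq Q_m^{-1},\qquad\|\Xi_{ml}\|\le1/\epsilon. \tag{11}$$

By (F1), the spectrum of $X$ lies w.h.p. in a fixed compact subset of $(0,\infty)$.

Write $X=\hat G\Gamma\hat G^H+\sigma^2I$ with $\Gamma=\mathrm{diag}(b_{mn}Q_m)$. For $\sigma>0$, we have

$$\hat G^HX^{-1}\hat G=\Gamma^{-1/2}\big[I-\sigma^2(\Gamma^{1/2}\hat G^H\hat G\Gamma^{1/2}+\sigma^2I)^{-1}\big]\Gamma^{-1/2}.$$

Apply (F3) conditionally on the $Z_m$. The right side of (6) is strictly increasing in $\eta_n$, so $\eta_N\to\eta_n$. Thus

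$$S_k-\eta_nb_{nn}f_k^H(I+\eta_nb_{nn}Q_n)^{-1}f_k\to0 .$$

The subtracted term is a diagonal entry of a unitarily invariant $K_c\times K_c$ matrix. By (F2), it converges to $S_{nc}$.

For $\sigma=0$, adding noise of variance $\sigma'^2$ changes $S_k$ by a factor $1+O(\sigma'^2)$ w.h.p., because $X$ is bounded below. The solution of (6) is continuous at $\sigma=0$ since $\alpha<M$. Hence $S_k\to S_{nc}$ in this case too.

Finally, $S_k\le\|f_k\|^2/\epsilon$, so the convergence also holds in mean square. ∎

### D. Proof of Theorem 3

Achievability follows from Proposition 1. For the converse, fix admissible precoders that achieve $(R^0_{nc})$. Pass to a subsequence along which $N^{-1}\mathbb E[x^HYx]$ and $N^{-1}\mathbb E[x^HYs_c]$ converge for every BS and every polynomial $Y$. For finite $t$, also require the conclusion of Lemma 1.

Fix a small $\epsilon>0$. Constants in $O(\cdot)$ depend only on the system parameters. We construct proper POLY precoders that lose only $O(\epsilon)$ in rate.

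*Step 1: Regular matrices.* For a polynomial data precoder $F$, put $v=x-Fs$ and

$$L(Y)=\lim N^{-1}\mathbb E[v^HYv],\qquad\ell_c(Y)=\lim N^{-1}\mathbb E[v^HYs_c].$$

Call a sequence $Y=Y(Z)$ *regular* if, for each $\delta>0$, some polynomial is within $\delta$ of $Y$ in operator norm w.h.p. Regular sequences are closed under sums, products, and adjoints. By the Weierstrass theorem, they are also closed under inversion of Hermitian sequences that are bounded below by a positive constant.

Matrix inequalities and norm bounds for regular sequences are understood w.h.p. The functionals $\tau$, $L$, and $\ell_c$ extend to them by continuity, and $\tau$ and $L$ are positive. By the fourth-moment assumption, the defining limits remain valid whenever $\|Y\|$ has bounded moments.

*Step 2: Construction of the POLY precoder.* We claim that there is a polynomial $F$ of degree at most $t$ such that

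**(a)** $|\ell_c(Y)|\le\epsilon^2\|Y\|_2$ for all regular $Y$.

We further claim that for every constant $D>0$ there is a POLY AN covariance $Q\succeq\epsilon I$, with factors of degree at most $t$, such that

**(b)** $\tau(BQ)\le L(B)+O(\epsilon)$ for $B\in\{I,W_1,\dots,W_C\}$;

**(c)** $L(\Psi)\le\tau(\Psi Q)+\epsilon$ for all regular $\Psi$ with $0\preceq\Psi\preceq DQ^{-1}$.

For finite $t$, take $(F,Q_0)$ from Lemma 1. Then $\ell_c=0$ and $L(Y)=\tau(YQ_0)$, so $Q=Q_0+\epsilon I$ works.

For $t=\infty$, choose $F$ so that $L(I)$ is within $\epsilon^4$ of its infimum over all polynomials $F$. Replacing $F_c$ by $F_c+aY$ changes $L(I)$ by $|a|^2\|Y\|_2^2-2\,\mathrm{Re}(a\ell_c(Y))$. Optimizing over $a$ proves (a).

To construct $Q$, fix $\Lambda\ge1$ and $0<\zeta<1$. Consider the nonnegative functional

$$J(U)=L(U)+\tau(U^{-1})$$

on regular Hermitian $U\succeq\Lambda^{-1}I$, and choose $U$ within $\zeta^2$ of the infimum. If $U+\zeta\Delta$ is also feasible, then

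$$(U+\zeta\Delta)^{-1}=U^{-1}-\zeta U^{-1}\Delta U^{-1}+\zeta^2U^{-1}\Delta(U+\zeta\Delta)^{-1}\Delta U^{-1}.$$

Together with $J(U+\zeta\Delta)\ge J(U)-\zeta^2$, this gives

$$\tau(U^{-2}\Delta)\le L(\Delta)+\zeta(1+\Lambda^3\|\Delta\|^2). \tag{12}$$

Choose a polynomial $A$ with $\|AA^H-U^{-2}\|\le\epsilon/2$, and put $Q=AA^H+\epsilon I$. Then

$$U^{-2}+\tfrac\epsilon2I\preceq Q\preceq U^{-2}+\tfrac{3\epsilon}2I .$$

Taking $\Delta=B$ in (12) proves (b) for small $\zeta$.

For (c), the arithmetic-geometric mean inequality gives $Q^{-1}\preceq U/\sqrt{2\epsilon}$. Thus $0\preceq\Psi\preceq D'U$ with $D'=D/\sqrt{2\epsilon}$. Take $\Delta=\Lambda^{-1}I-\Psi/D'$. This direction is feasible, because

$$U+\zeta\Delta\succeq(1-\zeta)U+\zeta\Lambda^{-1}I\succeq\Lambda^{-1}I .$$

Since $\|\Psi\|\le D/\epsilon$, we have $\|\Delta\|\le1+\sqrt{2/\epsilon}$. Now (12) yields

$$L(\Psi)\le\tau(\Psi Q)+\frac{D'L(I)}\Lambda+D'\zeta\big(1+\Lambda^3(1+\sqrt{2/\epsilon})^2\big).$$

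Choosing first $\Lambda$ large and then $\zeta$ small proves (c).

Apply this construction at each BS. We choose all $F_m$ first. The constant $D$, specified in Step 4, depends only on them and on $\epsilon$. Below, $u_{nc}$, $T_{nc}$, $S_{nc}$, $X$, and $\Xi_{ml}$ refer to the constructed precoders $(F_m,Q_m)$.

*Step 3: The MTs.* For $B\in\{I,W_1,\dots,W_C\}$,

$$\lim N^{-1}\mathbb E[x^HBx]=\tau(BFF^H)+2\,\mathrm{Re}\sum_c\ell_c(BF_c)+L(B).$$

For $B=I$, this and (a) give $\|F\|_2=O(1)$. By (a) and (b), the limit is then at least $\tau(B(FF^H+Q))-O(\epsilon)$. Also, (a) gives

$$K_c^{-1}\mathbb E[s_c^HZ_cx]\to u_{nc}+O(\epsilon^2).$$

Consequently, $P_m\le P_T+O(\epsilon)$, and the actual received power, averaged over class $c$, is at least $T_{nc}-O(\epsilon)$. Let ${\rm mse}^B$ be the class average of $\mathbb E|\varsigma_{nc}y_{nk}-s_{nk}|^2$. Minimizing over $\varsigma_{nc}$ gives

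$$\liminf{\rm mse}^B\ge(1-O(\epsilon))\Big(1-\frac{\theta^c_{nn}|u_{nc}|^2}{T_{nc}}\Big). \tag{13}$$

The error can be written multiplicatively because the last factor is at least $1/T_{nc}$ and $T_{nc}=O(1)$.

*Step 4: The eavesdropper.* Write $S=S_{nc}$ and $F_c=F_{nc}$. For MT $k$ of class $c$, the eavesdropper knows all other data symbols and can form

$$\hat s_k=\frac{f_k^HG_n^HX^{-1}}{1+S}\Big(G_nf_ks_k+\sum_mG_mv_m+\mathsf n_E\Big).$$

Indeed, the bracket is $y_E$ minus the POLY signals of all other symbols. By Appendix C, $S_k\to S$ in mean square, and all $S_k$ in the class have the same law. Given the channels, the $v_m$ are independent and have zero mean. Hence the class average ${\rm mse}^E$ of $\mathbb E|s_k-\hat s_k|^2$ satisfies

$$\begin{aligned}(1+S)^2\,{\rm mse}^E={}&1-\frac2{K_c}\mathrm{Re}\,\mathbb E[v_n^H\Xi_{nn}F_cs_c]+\frac1{K_c}\sum_m\mathbb E[v_m^H\Psi_mv_m]\\&+\frac{\sigma^2}{K_c}\mathbb E\,\mathrm{tr}(F_c^HG_n^HX^{-2}G_nF_c)+o(1),\end{aligned} \tag{14}$$

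where $\Psi_m=\Xi_{mn}F_cF_c^H\Xi_{nm}$.

The pair $(v_m,s_m)$ is independent of all Gaussian matrices other than $Z_m$. We may therefore replace $\Psi_m$ by $\bar\Psi_m=\mathbb E[\Psi_m|Z_m]$, and $\Xi_{nn}$ by $\bar\Xi=\mathbb E[\Xi_{nn}|Z_n]$.

These conditional expectations are regular. To see this, approximate $1/x$ by polynomials on the compact set that contains the spectrum of $X$ w.h.p. By (11) and (F1), this approximates $\Xi_{nn}$ and $\Psi_m$ by polynomials in all the Gaussian matrices, with arbitrarily small limiting mean-square error in operator norm. By Wick's formula [16], the conditional expectation of such a polynomial is a combination of words in $Z_m$. Its coefficients are polynomials in $1/N$, the dimension ratios, and normalized traces of words in $Z_m$. These coefficients converge by (F1), which proves regularity.

By (11), $\|\bar\Xi F_c\|_2=O(1/\epsilon)$. So (a) shows that the second term in (14) is $O(\epsilon)$. Also by (11),

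$$\Psi_m\preceq\|X^{-1/2}G_nF_c\|^2\,\Xi_{mm}\preceq\epsilon^{-1}\|F_c\|^2Q_m^{-1}.$$

Thus $0\preceq\bar\Psi_m\preceq DQ_m^{-1}$ for a constant $D$ depending only on $\epsilon$ and the data precoders. We use the largest such constant over all $m,n,c$.

By (c), the last two expectation terms of (14) are asymptotically at most $O(\epsilon)$ plus

$$\frac1{K_c}\mathbb E\,\mathrm{tr}\Big\{F_c^HG_n^HX^{-1}\Big(\sum_mG_mQ_mG_m^H+\sigma^2I\Big)X^{-1}G_nF_c\Big\}=\frac1{K_c}\sum_k\mathbb E S_k\to S .$$

Therefore

$$\limsup{\rm mse}^E\le\frac{1+O(\epsilon)}{1+S_{nc}}. \tag{15}$$

*Step 5: Conclusion.* The symbol $s_k$ is standard Gaussian and independent of the eavesdropper's side information. The maximum-entropy bound gives

$$C^{\rm eve}_{nk}\ge-\log\mathbb E|s_k-\hat s_k|^2 .$$

If $R^0_{nc}>0$, it follows, uniformly for $k$ in class $c$, that

$$\mathbb E|s_k-\hat s_k|^2\ge2^{R^0_{nc}-o(1)}\,\mathbb E|\varsigma_{nc}y_{nk}-s_{nk}|^2 .$$

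Averaging over $k$ and using (13) and (15) gives $R^0_{nc}\le\bar R_{nc}+O(\epsilon)$.

Finally, scale the signals of all BSs by a common factor $1-O(\epsilon)$ to restore $P_m\le P_T$. This costs the MTs $O(\epsilon)$ in rate. For the eavesdropper it is equivalent to scaling up $\sigma$, so $S_{nc}$ does not increase. Letting $\epsilon\to0$ completes the proof. ∎

### E. Proof of Corollaries 1 and 2

*Corollary 1.* Identical precoders yield identical POLY precoders in Appendix D. For $C=1$, we have $F=Z^Hg(ZZ^H)$ and $Q=q(Z^HZ)$, with the stated degree bounds and $q>0$ on $[0,\infty)$. Rotate the phase of $g$ so that $u$ is real, and replace $g$ by its real part. This preserves $u$ and does not increase $P$, $T$, or $S$. Then (7) takes the stated form.

Conversely, by the Markov–Lukács theorem [19], every real polynomial $q$ of degree at most $t$ that is nonnegative on $[0,\infty)$ can be written as $q=q_0^2+\lambda q_1^2$, with $\deg q_0\le t/2$ and $\deg q_1\le(t-1)/2$. With independent standard Gaussian $z_0$ and $z_1$, transmit

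$$x=q_0(Z^HZ)z_0+Z^H\big[g(ZZ^H)s+q_1(ZZ^H)z_1\big].$$

This has the form $\sum_{j=0}^t\mathcal Z^jw_j$, with $w_j\in\mathbb C^N$ for even $j$ and $w_j\in\mathbb C^K$ for odd $j$. Horner's rule evaluates it with $t$ products.

*Corollary 2.* Since $\sigma=0$, we may take $b_{11}=1$. By Theorem 3, it suffices to consider proper POLY precoders. Put $V_Q=\tau(W_cQ)/\beta_c$. The Cauchy–Schwarz inequality gives

$$V_c\ge|u_c|^2+V_Q,\qquad|u_c|^2\le S_c(\eta^{-1}+V_Q).$$

For the second bound, insert $(I+\eta Q)^{1/2}(I+\eta Q)^{-1/2}$ in $\tau(Z_cF_c)$. The signal-to-interference-and-noise ratio of the MT therefore obeys

$$\gamma_c=\frac{\theta_c|u_c|^2}{T_c-\theta_c|u_c|^2}\le S_c\,\frac{\theta_c/\eta+\theta_cV_Q}{1+(d_c-\theta_c)P+\theta_cV_Q}.$$

A positive rate requires $\gamma_c>S_c$, and hence $\theta_c/\eta>1+(d_c-\theta_c)P$. Jensen's inequality in (6) gives $1/\eta\le(1-\alpha)P/\alpha$. Combining the two yields $\alpha<\theta_cP/(1+d_cP)$, which implies (8).

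Conversely, take $F=aZ^H$ and $Q=(P_T-a^2\beta)I$, which has depth one. Then

$$\gamma_c=\frac{\theta_ca^2}{1+d_cP_T},\qquad S_c=\frac{\alpha a^2}{P_T-a^2\beta}.$$

Under (8), we have $\gamma_c>S_c$ for small $a>0$. ∎
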